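\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hmargin=20mm,vmargin=30mm]{geometry}
\setlist[enumerate]{leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\O{\mathrm{O}}
\newcommand\disc{\mathrm{disc}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Sym{\mathrm{Sym}}
\newcommand\U{\mathrm{U}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\q{\mathfrak{q}}

\title{A short proof of the multiplicity formula for $\Mp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gan and Ichino which completes the description of the automorphic discrete spectrum of $\Mp_4$.
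\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Extending the work of Waldspurger \cite{w1,w2} on $\Mp_2$, Gan and Ichino \cite{gi-mp} split the genuine discrete spectrum of $\Mp_{2n}$ into near equivalence classes indexed by elliptic $A$-parameters,
\[
 L^2_\disc(\Mp_{2n}) = \bigoplus_\phi L^2_{\phi,\psi}(\Mp_{2n}),
\]
and decomposed the classes with $\phi$ tempered.
In \cite{gi} they did the same for the four nontempered families in rank $2$, with explicitly defined local packets (Theorem \ref{t:main}).
W.-W.~Li \cite{wwli} has since obtained a multiplicity formula in every rank from the stable trace formula, and J.~Chen \cite{chen} has constructed the resulting $p$-adic packets.
Li's packets are defined by character identities, and his comparison with the explicit ones uses the theorem of \cite{gi}.

The aim of this paper is to reprove that theorem more simply.
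As in \cite{gi}, we start from the tempered case and use theta lifts from $\O_3$, together with Arthur's formula for $\SO_{13}$ transported by the method of J.-S.~Li.
The simplification comes from two observations.

First, a multiplicity formula of Arthur's shape is very rigid.
Its characters have order at most $2$, so by the pigeonhole principle one can alter a representation at two auxiliary places without changing its multiplicity, even if nothing is known about the local characters.
For parameters of Saito--Kurokawa and Howe--Piatetski-Shapiro type, we choose the new components so that they force cuspidality.
It then suffices to treat cuspidal theta lifts.

Second, for parameters of Soudry type, the sign condition in the formula says only that $-1 \in \Sp_4(F)$ acts trivially.
Thus there are no labels to match, and we need only list the members of each local packet.

As a result we do not use the description of the residual spectrum \cite{gao}, apart from one residue.
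We also dispense with the matching of labels in \cite[\S 11]{gi} and with the computation of local theta lifts in \cite[Appendices A and B]{gi}, including the step done by computer.
Two short local arguments remain, in \S\S \ref{ss:padic} and \ref{ss:real}.
One uses Plancherel measures, and the other uses a general irreducibility theorem for the modules $A_\q(\lambda)$.

Let us be precise about the scope.
The results of \cite{gi-mp}, and hence both proofs, rest on Arthur's classification \cite{arthur,agikms} and its extension \cite{ishimoto} to nonsplit groups.
We apply Arthur's formula to three of the nontempered families, whereas \cite{gi} needs it only to settle the Soudry case.
We take the definitions of the packets from \cite{gi}, but none of the results proved there.
We do not rederive the tables in \cite[Appendix C]{gi}, which are not part of the theorem.
The idea of extracting local information by comparing two global formulas is taken from \cite{gi-mp,gi}.

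\subsection*{Notation}

Throughout, $F$ is a number field with ad\`ele ring $\A$, and $\psi$ is a nontrivial character of $\A/F$.
For $a$ in $F^\times$ or $F_v^\times$, put $\psi_a(x) = \psi(ax)$ and let $\chi_a$ be the quadratic character attached to $a$.
For a local or automorphic character $\xi$, we define $\Re \xi \in \R$ by $|\xi| = |\cdot|^{\Re \xi}$.
We write $S_d$ for the irreducible representation of $\SL_2(\C)$ of dimension $d$, and $\mathcal{D}_\kappa$ for the representation of $W_\R$ induced from $z \mapsto (z/\bar z)^\kappa$.

Let $P_1$, $P_2$, $B$ be the standard parabolic subgroups of $\Sp_4$ with Levi components $\GL_1 \times \Sp_2$, $\GL_2$, $\GL_1 \times \GL_1$.
Genuine representations of the cover of $\GL_k$ are identified with representations of $\GL_k$ by means of the usual genuine character $\chi_\psi$.
Induced representations $I_P(\cdots)$, Jacquet modules and constant terms are normalized.
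The even and odd Weil representations of $\Mp_{2n}(F_v)$ relative to $\psi_a$ are denoted by $\omega_{n,a}^\pm$.
All $L$-parameters are taken relative to $\psi$, through the local Shimura correspondence \cite{ab1,ab2,gs}.

\section{The multiplicity formula}

In this section, we recall the definitions of \cite{gi} and state the theorem.

\subsection{Elliptic $A$-parameters}

An elliptic $A$-parameter is a formal sum $\phi = \bigoplus_i \phi_i \boxtimes S_{d_i}$ of distinct terms with $\sum_i n_i d_i = 4$.
Here $\phi_i$ is a self-dual cuspidal representation of $\GL_{n_i}(\A)$, symplectic if $d_i$ is odd and orthogonal if $d_i$ is even.
Put $S_\phi = \bigoplus_i (\Z/2\Z) a_i$ and let $A = \widehat{S}_\phi$ be its character group.
There are five types, each with a character $\tilde\epsilon_\phi \in A$.
\begin{itemize}
\item \emph{Tempered}: all $d_i = 1$, and $\tilde\epsilon_\phi(a_i) = \epsilon(\frac12, \phi_i)$.
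\item \emph{Principal}: $\phi = \chi_a \boxtimes S_4$, and $\tilde\epsilon_\phi = 1$.
\item \emph{Saito--Kurokawa} (SK): $\phi = (\rho \boxtimes S_1) \oplus (\chi_a \boxtimes S_2)$, and
\[
 \tilde\epsilon_\phi(a_1) = \epsilon(\tfrac12, \rho)\, \epsilon(\tfrac12, \rho \times \chi_a), \qquad
 \tilde\epsilon_\phi(a_2) = \epsilon(\tfrac12, \rho \times \chi_a).
\]
\item \emph{Howe--Piatetski-Shapiro} (HPS): $\phi = (\chi_a \boxtimes S_2) \oplus (\chi_b \boxtimes S_2)$ with $\chi_a \ne \chi_b$, and $\tilde\epsilon_\phi = 1$.
\item \emph{Soudry}: $\phi = \rho \boxtimes S_2$ with $\rho$ dihedral of quadratic central character $\omega_\rho \ne 1$, and $\tilde\epsilon_\phi = 1$.
\end{itemize}

\subsection{Local $A$-packets}
\label{ss:packets}

Let $\phi_v$ be the localization of $\phi$ at $v$, let $S_{\phi_v}$ be the component group of its centralizer in $\Sp_4(\C)$, and let $\Delta_v : S_\phi \to S_{\phi_v}$ be the natural map.
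The associated $L$-parameter is $\varphi_{\phi_v}(w) = \phi_v(w, \operatorname{diag}(|w|^{1/2}, |w|^{-1/2}))$.
We identify $\rho_v$ with its $L$-parameter.
To $\eta \in \widehat{S}_{\phi_v}$ one attaches a representation $\pi_\eta$ of $\Mp_4(F_v)$, possibly zero, as follows.

In the tempered case the $\pi_\eta$ form the $L$-packet of $\phi_v$.
In the principal case $\eta$ is a sign and $\pi_\pm = \omega_{2,a}^\pm$.

In the cases SK and HPS, $\eta$ is a pair of signs $(\epsilon_1, \epsilon_2)$.
It is subject to $\epsilon_1 = 1$ if $\rho_v$ is reducible, and to $\epsilon_1 = \epsilon_2$ if $\chi_{a,v} = \chi_{b,v}$.
Put
\begin{equation}
\label{eq:signs}
\begin{aligned}
 &\text{SK:} & \epsilon &= \epsilon_1 \epsilon(\tfrac12, \rho_v) \epsilon(\tfrac12, \rho_v \times \chi_{a,v}) \chi_{a,v}(-1), &
 \epsilon' &= \epsilon_1 \epsilon_2 \epsilon(\tfrac12, \rho_v) \chi_{a,v}(-1), \\
 &\text{HPS:} & \epsilon &= \epsilon_2, &
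 \epsilon' &= \epsilon_1 \epsilon_2 \chi_{ab,v}(-1).
\end{aligned}
\end{equation}
Let $V_v^+$ and $V_v^-$ be the split and anisotropic ternary quadratic spaces of trivial discriminant.
Then $\SO(V_v^\epsilon)$ is the projective multiplicative group of a quaternion algebra.
Consider its representation with $L$-parameter $\rho_v \otimes \chi_{a,v}$ in the case SK, and the character $\chi_{ab,v}$ of the reduced norm in the case HPS.
Let $\sigma_v^{\epsilon,\epsilon'}$ be the extension to $\O(V_v^\epsilon) = \SO(V_v^\epsilon) \times \{\pm 1\}$ on which $-1$ acts by $\epsilon'$.
It is taken to be zero if the space or the representation does not exist.
Then
\[
 \pi_\eta = \theta_a(\sigma_v^{\epsilon,\epsilon'}),
\]
where $\theta_a$ is the local theta lift to $\Mp_4$ relative to $\psi_a$.

In the Soudry case $\rho_v$ is tempered.
Let $J_v$ be the Langlands quotient of $I_{P_2}(\rho_v |\det|^{1/2})$, which is the only representation with $L$-parameter $\varphi_{\phi_v}$.
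There are four possibilities.
\begin{enumerate}[label=(\alph*)]
\item If $\rho_v = \chi_a \oplus \chi_b$ with $a, b \in F_v^\times$, the packet is the HPS packet just defined.
\item If $\rho_v = \chi \oplus \chi^{-1}$ with $\chi^2 \ne 1$, then $S_{\phi_v}$ is trivial and the packet is $\{J_v\}$.
\item If $\rho_v$ is irreducible and $v$ is finite, then $\pi_+ = J_v$.
The representation $\pi_-$ is the member of the discrete $L$-packet with $L$-parameter $\rho_v \boxtimes S_2$ indexed by the nontrivial character.
\item If $v$ is real and $\rho_v = \mathcal{D}_\kappa$ with an integer $\kappa \ge 1$, then $\pi_+ = J_v$ and $\pi_- = \pi_\Lambda \oplus \pi_\Lambda^\vee$.
Here $\pi_\Lambda$ is the discrete series representation with lowest $\widetilde{\U}(2)$-type $\Lambda = (\kappa + \frac32, \kappa + \frac32)$.
\end{enumerate}

\subsection{Statement of the main theorem}

\begin{thm}[Gan--Ichino]
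\label{t:main}
For every elliptic $A$-parameter $\phi$ for $\Mp_4$,
\[
 L^2_{\phi,\psi}(\Mp_4) \cong \bigoplus_{(\eta_v)} \bigotimes_v \pi_{\eta_v},
\]
where the sum is over all $(\eta_v) \in \bigoplus_v \widehat{S}_{\phi_v}$ with $\prod_v \Delta_v^* \eta_v = \tilde\epsilon_\phi$.
Moreover, $L^2_\disc(\Mp_4)$ is multiplicity-free.
\end{thm}

The decomposition into near equivalence classes and the tempered case are the two main theorems of \cite{gi-mp}.
From now on $\phi$ is nontempered.

For almost all $v$, let $\pi_v^0$ be the unramified representation with $L$-parameter $\varphi_{\phi_v}$.
Let $X_\phi$ be the set of irreducible genuine representations $\pi = \bigotimes_v \pi_v$ with $\pi_v = \pi_v^0$ for almost all $v$.
By definition, $L^2_{\phi,\psi}(\Mp_4)$ is the part of the discrete spectrum whose summands lie in $X_\phi$.
For $\pi \in X_\phi$, let $m(\pi)$ and $m'(\pi)$ be its multiplicities on the left and right sides of the formula in Theorem \ref{t:main}.

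Let $\Pi_v$ be the set of irreducible constituents of $\bigoplus_\eta \pi_\eta$.
By Lemma \ref{l:local} below, each of them occurs exactly once in this sum, and we call the corresponding $\Delta_v^* \eta \in A$ its \emph{label}.
In particular $m' \le 1$.
So it suffices to prove that $m = m'$, which we do in Propositions \ref{p:princ}, \ref{p:sk} and \ref{p:soudry}.

\section{Theta lifts}

In this section, we collect the standard facts that we need about the dual pair $(\O_3, \Mp_4)$.
Quadratic spaces have trivial discriminant, and lifts are relative to $\psi_a$.

\subsection{Local theta lifts}
\label{ss:local}

Let $\sigma$ be an irreducible representation of $\O(V_v^\pm)$.
By Howe duality \cite{howe,gt}, $\theta_a(\sigma)$ is zero or irreducible, and for a fixed space a nonzero lift determines $\sigma$.
Let $n(\sigma)$ be the least $n$ such that $\sigma$ has a nonzero lift to $\Mp_{2n}$.

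\begin{lem}
\label{l:local}
\begin{enumerate}
\item We have $\theta_a(\sigma) = 0$ if and only if $\sigma = \det$.
\item If $\sigma \ne 1, \det$, then $\{ n(\sigma), n(\sigma \otimes \det) \} = \{1, 2\}$.
\item A nonzero lift $\theta_a(\sigma)$ determines both the space $V_v^\pm$ and $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
These follow from the conservation relations of Sun and Zhu \cite{sz}.
The first relation is $n(\sigma) + n(\sigma \otimes \det) = 3$, and $n(\sigma) = 0$ only for $\sigma = 1$.
By the second, if a representation of $\Mp_4$ lifts to two spaces in different Witt towers, then their dimensions add up to at least $12$.
\end{proof}

Note that \eqref{eq:signs} is a bijection $(\epsilon_1, \epsilon_2) \mapsto (\epsilon, \epsilon')$ on all pairs of signs.
The pairs which are not characters of $S_{\phi_v}$ give $\sigma_v^{\epsilon,\epsilon'} = 0$ or $\det$, so they contribute nothing.
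For almost all $v$, the trivial character corresponds to the unramified representation $\sigma_v^{+,+}$.
By the unramified correspondence, $n(\sigma_v^{+,+}) \le 1$ and $\theta_a(\sigma_v^{+,+}) = \pi_v^0$.

At finite places we use two cases of Kudla's theorem on cuspidal supports \cite{kudla}.
If $\sigma$ is supercuspidal and $n(\sigma) = 2$, then $\theta_a(\sigma)$ is supercuspidal.
If $\sigma$ is induced from the character $\mu \boxtimes \det$ of $\GL_1 \times \O_1$, then $\theta_a(\sigma)$ is a constituent of $I_{P_1}(\mu \chi_a, \omega_{1,a}^-)$.

\subsection{Global theta lifts}

Let $V$ be a ternary space over $F$.
Let $\sigma$ and $\pi$ be irreducible spaces of cusp forms on $\O(V)(\A)$ and $\Mp_4(\A)$, and let $\Theta(\sigma)$ be the global lift of $\sigma$ to $\Mp_4(\A)$.
The lift of $\pi$ to $\O(V)(\A)$ fails to be orthogonal to $\sigma$ exactly when $\Theta(\sigma)$ fails to be orthogonal to $\pi$.
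In that case $\pi_v \cong \theta_a(\sigma_v)$ for all $v$.
Below, $S$ is a large finite set of places.
\begin{enumerate}[label=(G\arabic*)]
\item If $\sigma$ has zero lift to $\Mp_2(\A)$, then $\Theta(\sigma)$ is cuspidal, and it is either zero or isomorphic to $\bigotimes_v \theta_a(\sigma_v)$.
If $\pi$ has zero lift to $\O_1(\A)$, then its lift to $\O(V)(\A)$ is cuspidal.
See \cite{rallis} and \cite[Corollary 7.1.3]{kr}.
\item If $\sigma$ has zero lift to $\Mp_2(\A)$, every $\theta_a(\sigma_v)$ is nonzero, and $L^S(\frac32, \sigma) \ne 0$, then $\Theta(\sigma) \ne 0$.
This is \cite[Theorems 1.2(ii) and 1.3]{gqt}, since local $L$-factors have no zeros.
\item If $L^S_{\psi_a}(s, \pi)$ has a pole at $s = \frac32$, then $\pi$ has a nonzero lift to $\O(V)(\A)$ for some ternary space $V$.
This is the theorem of Kudla and Rallis \cite[Theorem 7.2.5]{kr}; see \cite{ichino,wu} for metaplectic groups.
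\end{enumerate}

\section{A product formula}

In this section, we show that $m$ is given by a formula of Arthur's shape, without determining its local terms.

\subsection{Exponents}
\label{ss:exp}

Let $\pi$ be an irreducible space of automorphic forms on $\Mp_4(\A)$.
Its \emph{exponents} along $P_k$ are the automorphic characters $\xi$ of the center of $\GL_k$ which occur as generalized eigencharacters in its constant terms along $P_k$.
If $\Re \xi < 0$ for all exponents along $P_1$ and $P_2$, then $\pi$ is square-integrable \cite[I.4.11]{mw}.

At a finite place $v$, constant terms factor through the Jacquet module of $\pi_v$, so $\xi_v$ is a central exponent of that module.
Suppose that $\pi_v$ is unramified.
Then $\xi_v = \mu_1$ (if $k = 1$) or $\xi_v = \mu_1 \mu_2$ (if $k=2$) for some character $(\mu_1, \mu_2)$ in the Jacquet module $r_B(\pi_v)$.
Since $\Re \xi = \Re \xi_v$, a single place may suffice to prove square-integrability.
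The same remarks apply to $\Mp_2$.

\begin{lem}
\label{l:exp}
Let $\phi$ be of type SK, HPS or Soudry.
For any automorphic realization of $\pi \in X_\phi$, the exponents along $P_1$ have real part $-\frac12$, and those along $P_2$ have negative real part.
In particular, the realization is square-integrable.
\end{lem}

\begin{proof}
The Jacquet module of $\omega_{1,c}^+$ is $e = \chi_c |\cdot|^{-1/2}$.
If $\varphi_{\phi_v} = \mu \oplus \mu^{-1} \oplus e \oplus e^{-1}$, then $\pi_v^0$ is a constituent of $I_{P_1}(\mu, \omega_{1,c}^+)$.
By the geometric lemma, every character in $r_B(\pi_v^0)$ is then one of
\begin{equation}
\label{eq:jacquet}
 (\mu^{\pm 1}, e), \qquad (e, \mu^{\pm 1}).
\end{equation}

In the HPS and Soudry cases, choose $v$ such that $\pi_v = \pi_v^0$ and $\chi_{ab,v} \ne 1$, respectively $\omega_{\rho,v} \ne 1$.
Then $\phi_v = (\chi_c \oplus \chi_d) \boxtimes S_2$ with $\chi_c \ne \chi_d$.
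Apply \eqref{eq:jacquet} once with $c$ and once with $d$.
It follows that the two entries of any character in $r_B(\pi_v)$ are $\chi_c |\cdot|^{-1/2}$ and $\chi_d |\cdot|^{-1/2}$, which proves the lemma in these cases.

In the case SK, for almost all $v$ we have $\rho_v = \mu_v \oplus \mu_v^{-1}$ with $|\Re \mu_v| < \frac12$.
So \eqref{eq:jacquet} gives the assertion for $P_2$.
If an exponent $\xi$ along $P_1$ had $\Re \xi \ne -\frac12$, then \eqref{eq:jacquet} would give $\rho_v = \xi_v \oplus \xi_v^{-1}$ for almost all $v$.
This is impossible because $\rho$ is cuspidal \cite{js}.
\end{proof}

\subsection{Lifts to $\SO_{13}$}

Let $\vartheta$ be the local theta lift, relative to $\psi$, from $\Mp_4$ to the split group $\SO_{13}$.
Put $\vartheta(\pi) = \bigotimes_v \vartheta(\pi_v)$, and let $\nu$ be the spinor norm.
We use the following results of J.-S.~Li \cite{li89,li97}, in the form recalled in \cite[\S 2]{gi-mp}.
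\begin{enumerate}[label=(L\arabic*)]
\item The map $(\pi_v, \chi_v) \mapsto \vartheta(\pi_v) \otimes (\chi_v \circ \nu)$ is an injection from pairs consisting of an irreducible genuine unitary representation and a quadratic character into the unitary dual of $\SO_{13}(F_v)$.
\item If an irreducible summand of $L^2_\disc(\SO_{13})$ has one local component in the image of this map, then all its components lie in the image, and $\bigotimes_v \chi_v$ is automorphic.
\item For unitary $\pi$, the multiplicity of $\vartheta(\pi)$ in $L^2_\disc(\SO_{13})$ is at least that of $\pi$ in $L^2_\disc(\Mp_4)$.
It is at most the multiplicity of $\pi$ as a subrepresentation of the space of all automorphic forms.
\end{enumerate}

For $\pi \in X_\phi$, the representation $\vartheta(\pi)$ belongs to the near equivalence class of $\phi' = \phi \oplus (1 \boxtimes S_8)$.
The quotient of $S_{\phi'}$ by the image of $-1$ is naturally $S_\phi$, and the same holds locally.
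Thus Arthur \cite[Theorems 1.5.1 and 1.5.2]{arthur} provides a character $\epsilon_0 \in A$, and representations $\Sigma_\eta$ of $\SO_{13}(F_v)$ of finite length for $\eta \in \widehat{S}_{\phi_v}$, with the following properties.
\begin{itemize}
\item The $\Sigma_\eta$ depend only on $F_v$ and $\phi_v$.
\item For almost all $v$, the unramified representation $\vartheta(\pi_v^0)$ occurs once in $\Sigma_1$ and in no other $\Sigma_\eta$.
\item The class of $\phi'$ in $L^2_\disc(\SO_{13})$ is the sum of the $\bigotimes_v \Sigma_{\eta_v}$ with $\prod_v \Delta_v^* \eta_v = \epsilon_0$.
\end{itemize}
For unitary $\pi_v$, define an element of the group ring of $A$ by
\[
 N_v(\pi_v) = \sum_\eta \, [\Sigma_\eta : \vartheta(\pi_v)] \cdot \Delta_v^* \eta \in \Z[A],
\]
where the brackets denote the multiplicity as a constituent.
Put $N_v(\pi_v) = 0$ for nonunitary $\pi_v$.
Let $n_v(\pi_v)$ be the sum of the coefficients of $N_v(\pi_v)$.
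For unitary $\pi_v$, this is the multiplicity of $\vartheta(\pi_v)$ in $\Sigma_v = \bigoplus_\eta \Sigma_\eta$.

\begin{prop}
\label{p:product}
Let $\phi$ be of type SK, HPS or Soudry, and assume that $L^2_{\phi,\psi}(\Mp_4) \ne 0$.
Then $N_v(\pi_v^0) = 1$ for almost all $v$, and for every $\pi \in X_\phi$,
\[
 m(\pi) = \text{the coefficient of $\epsilon_0$ in $\textstyle\prod_v N_v(\pi_v)$.}
\]
\end{prop}

\begin{proof}
The assumption shows that $\pi_v^0$ is unitary for almost all $v$, whence the first assertion.
If $\pi$ is not unitary, both sides of the formula vanish.
If it is unitary, the two bounds in (L3) agree by Lemma \ref{l:exp}, and we apply Arthur's formula to $\vartheta(\pi)$.
\end{proof}

\section{Principal $A$-packets}

In this section, $\phi = \chi_a \boxtimes S_4$.
The argument is direct, and follows the ideas of Howe \cite{howe-rank} on forms of low rank.
For a family of signs $\epsilon = (\epsilon_v)$, almost all trivial, put $\omega_n^\epsilon = \bigotimes_v \omega_{n,a}^{\epsilon_v}$.

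\begin{prop}
\label{p:princ}
We have $L^2_{\phi,\psi}(\Mp_4) \cong \bigoplus_\epsilon \omega_2^\epsilon$, where $\epsilon$ runs over the families with $\prod_v \epsilon_v = 1$.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the space of smooth automorphic forms in $L^2_{\phi,\psi}(\Mp_4)$.
Let $U$ be the unipotent radical of $P_1$ and $Z$ its center.
At a finite place $v$, the model of $\omega_{2,a}^+$ on even functions of $(y_1, y_2) \in F_v^2$ shows two things.
The twisted Jacquet modules along $P_2$ attached to symmetric matrices of rank $2$ vanish.
Also, the $Z$-coinvariants are given by restriction to $y_1 = 0$, so they coincide with the $U$-coinvariants, which are $\chi_a |\cdot|^{-3/2} \boxtimes \omega_{1,a}^+$.

We claim that the constant term along $P_1$ is injective on $\mathcal{A}$.
Otherwise it kills an irreducible subspace $\pi$.
Choose a finite place $v$ with $\pi_v = \omega_{2,a}^+$.
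For $f \in \pi$, the constant term $f_Z$ along $Z$ is left invariant under $U(F) U(F_v)$, which is dense in $U(\A)$.
Hence $f_Z = f_U = 0$.
Therefore the Fourier coefficients of $\pi$ along $P_2$ attached to the matrices $\operatorname{diag}(0, t)$, $t \in F$, vanish.
Every symmetric matrix of rank at most $1$ is $\GL_2(F)$-equivalent to one of these, and the coefficients of rank $2$ vanish as well.
Thus $\pi = 0$, a contradiction.

By the same Jacquet module at almost all places, $\GL_1(\A)$ acts on the constant terms through $\chi_a |\cdot|^{-3/2}$, and their restrictions to $\Mp_2(\A)$ are $\omega_{1,a}^+$-isotypic at almost all places.
These restrictions are square-integrable by \S \ref{ss:exp}.
By Waldspurger \cite{w1,w2}, their near equivalence class consists of the elementary theta series and is isomorphic to $\bigoplus_\epsilon \omega_1^\epsilon$, where $\prod_v \epsilon_v = 1$.
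We obtain an embedding
\[
 \mathcal{A} \hookrightarrow \bigoplus_\epsilon I_{P_1}(\chi_a |\cdot|^{-3/2}, \omega_1^\epsilon).
\]
Each summand has at most one irreducible subrepresentation, since each of its local factors embeds in the dual of a standard module.
(Recall that $\omega_{1,a}^-$ is tempered and that $\omega_{1,a}^+$ embeds in the principal series induced from $\chi_a |\cdot|^{-1/2}$.)
On the other hand, the theta series attached to $\omega_2^\epsilon$ are square-integrable by \S \ref{ss:exp}, and their constant terms are the theta series attached to $\omega_1^\epsilon$.
So they supply an irreducible subrepresentation $\omega_2^\epsilon$ of each summand.
Since $\mathcal{A}$ is semisimple, they exhaust it.
\end{proof}

\section{$A$-packets of Saito--Kurokawa and Howe--Piatetski-Shapiro type}

In this section, we treat these two types together.

\subsection{Structure of $L^2_{\phi,\psi}(\Mp_4)$}

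\begin{prop}
\label{p:sk}
If $\phi$ is of type SK or HPS, then $m = m'$.
\end{prop}

By \eqref{eq:signs}, the condition $\prod_v \Delta_v^* \eta_v = \tilde\epsilon_\phi$ is equivalent to $\prod_v \epsilon_v = \prod_v \epsilon_v' = 1$.
This means that the spaces $V_v^{\epsilon_v}$ come from a global space $V$, and that $\sigma = \bigotimes_v \sigma_v^{\epsilon_v, \epsilon_v'}$ is automorphic.
Here we use the Jacquet--Langlands correspondence.
Strong multiplicity one for quaternion algebras now gives the following reformulation.
\begin{itemize}
\item[($*$)] We have $m'(\pi) = 1$ if and only if $\pi \cong \bigotimes_v \theta_a(\sigma_v)$ for some ternary space $V$ and some irreducible $\sigma \subset L^2_\disc(\O(V))$ with $\sigma_v = \sigma_v^{+,+}$ for almost all $v$.
\end{itemize}
The space $V$ and the subspace $\sigma$ are determined by $\pi$, by Lemma \ref{l:local} and multiplicity one.

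\subsection{Special representations}

Let $T$ be the set of finite places of odd residual characteristic at which $\phi$, $\psi$ and $\psi_a$ are unramified.
In the case HPS, keep only the places $w$ with $\chi_{a,w} \ne \chi_{b,w}$.
Then $T$ is infinite.
For $w \in T$ we choose $\sigma_w$ with $n(\sigma_w) = 2$ as follows, using \S \ref{ss:local}, and we put $y_w = \theta_a(\sigma_w) \in \Pi_w$.
\begin{itemize}
\item In the case SK, take $\sigma_w = \sigma_w^{+,-}$.
Then $y_w$ is a constituent of $I_{P_1}(\mu_w, \omega_{1,a}^-)$, where $\rho_w = \mu_w \oplus \mu_w^{-1}$.
\item In the case HPS, take the one of $\sigma_w^{-,\pm}$ with first occurrence $2$.
Then $y_w$ is supercuspidal.
\end{itemize}
In both cases the Jacquet module of $y_w$ along $P_2$ is zero, and its exponents along $P_1$ have real part in the open interval $(-\frac12, \frac12)$.
We call $\pi \in X_\phi$ \emph{special} if $\pi_w = y_w$ for some $w \in T$.

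\begin{lem}
\label{l:special}
If $\pi$ is special, then $m(\pi) = m'(\pi)$.
\end{lem}

\begin{proof}
This is the usual argument for cuspidal theta lifts, also used in \cite[\S\S 8--9]{gi}.
Put $L(s) = L^S(s, \rho \times \chi_a)$ in the case SK, and $L(s) = L^S(s + \frac12, \chi_{ab}) L^S(s - \frac12, \chi_{ab})$ in the case HPS.
In both cases $L(\frac32)$ is finite and nonzero.
Fix $w$ with $\pi_w = y_w$.

Suppose that $m'(\pi) = 1$, and let $V$ and $\sigma$ be as in ($*$).
Then $\sigma$ is cuspidal; in the case HPS this holds because $V$ is anisotropic at $w$.
Since $n(\sigma_w) = 2$, its lift to $\Mp_2(\A)$ vanishes.
As $L^S(s, \sigma) = L(s)$, (G1) and (G2) give $\Theta(\sigma) \cong \pi$.
Hence $m(\pi) \ge 1$.

Conversely, let $\pi'$ be any copy of $\pi$ in the discrete spectrum.
Comparing Lemma \ref{l:exp} with the Jacquet modules of $y_w$, we see that $\pi'$ has no exponents, so it is cuspidal.
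The function
\[
 L^S_{\psi_a}(s, \pi) = \zeta^S(s + \tfrac12) \, \zeta^S(s - \tfrac12) \, L(s)
\]
has a pole at $s = \frac32$.
By (G3), $\pi'$ has a nonzero lift to some $\O(V)(\A)$.
This lift is cuspidal by (G1), since $\pi_v^0$ is not an elementary Weil representation.
Let $\sigma$ be an irreducible summand of it.
Then $\pi_v \cong \theta_a(\sigma_v)$ for all $v$, so $\sigma_v = \sigma_v^{+,+}$ for almost all $v$, and $m'(\pi) = 1$ by ($*$).
Moreover $\pi'$ is not orthogonal to $\Theta(\sigma)$, which is irreducible by (G1) and does not depend on the copy $\pi'$.
Hence $m(\pi) \le 1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:sk}}

For $\pi \in X_\phi$ and distinct places $w, w' \in T$ with $\pi_w = \pi_w^0$ and $\pi_{w'} = \pi_{w'}^0$, let $\pi[w, w']$ be the special representation obtained by replacing these two components by $y_w$ and $y_{w'}$.
We will repeatedly replace $T$ by an infinite subset.

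Since $A$ is finite, we may assume that all the $y_w$ have the same label, and that every $\pi_w^0$ has trivial label.
Since $A$ has exponent $2$, we then have
\begin{equation}
\label{eq:m'}
 m'(\pi[w, w']) = m'(\pi).
\end{equation}
By Lemma \ref{l:local} and ($*$), the representation $\bigotimes_v \theta_a(\sigma_v^{+,+})$ is nonzero and has $m' = 1$.
Altering it at two places gives a special $\pi^1$ with $m(\pi^1) = m'(\pi^1) = 1$.
In particular, Proposition \ref{p:product} applies.

We may further assume that $\pi_w^1 = \pi_w^0$ and $N_w(\pi_w^0) = 1$ for all $w \in T$, and that the support of $N_w(y_w)$ in $A$ does not depend on $w \in T$.
Write $N_w(y_w) = \sum_\alpha c_w(\alpha) \alpha$.
For distinct $w, w' \in T$, Lemma \ref{l:special} and \eqref{eq:m'} give $m(\pi^1[w, w']) = 1$.
By Proposition \ref{p:product}, the common support is therefore nonempty, and
\[
 1 = m(\pi^1[w, w']) \ge m(\pi^1) \sum_{\alpha \in A} c_w(\alpha) c_{w'}(\alpha).
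\]
So the support is a single element $\alpha$, and $c_w(\alpha) = c_{w'}(\alpha) = 1$.
Hence $N_w(y_w) N_{w'}(y_{w'}) = 1$.

Now let $\pi \in X_\phi$ be arbitrary, and choose $w, w' \in T$ for which $\pi[w, w']$ is defined.
By Proposition \ref{p:product}, Lemma \ref{l:special} and \eqref{eq:m'} in turn,
\[
 m(\pi) = m(\pi[w, w']) = m'(\pi[w, w']) = m'(\pi).
\]
This proves Proposition \ref{p:sk}.

\subsection{A local consequence}

\begin{lem}
\label{l:hps}
Let $\phi$ be of type HPS.
Then $n_v$ is the characteristic function of $\Pi_v$ for every $v$.
\end{lem}

\begin{proof}
Choose a finite place $w \ne v$ with $\chi_{a,w} \ne \chi_{b,w}$.
By Lemma \ref{l:local}, $\Pi_w$ has four members $x_1, \dots, x_4$, one for each label.
For $\pi^w = \bigotimes_{u \ne w} \pi_u$, Proposition \ref{p:sk} thus gives
\begin{equation}
\label{eq:sum}
 \sum_{i=1}^4 m(x_i \otimes \pi^w) =
 \begin{cases}
  1 & \text{if $\pi_u \in \Pi_u$ for all $u \ne w$,} \\
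  0 & \text{otherwise.}
 \end{cases}
\end{equation}
For each $i$ there is a $\pi^w$ with $m(x_i \otimes \pi^w) = 1$, as we can correct the label at a second such place.
Let $\alpha_i \in A$ be the term of $N_w(x_i)$ which accounts for this multiplicity in Proposition \ref{p:product}.
By \eqref{eq:sum}, $\alpha_i$ has coefficient $1$ in $N_w(x_i)$ and does not occur in $N_w(x_j)$ for $j \ne i$.
So the four $\alpha_i$ exhaust $A$, and $N_w(x_i) = \alpha_i$.
The left side of \eqref{eq:sum} is therefore $\prod_{u \ne w} n_u(\pi_u)$.
Taking all $\pi_u \in \Pi_u$ shows that these factors equal $1$.
Varying $\pi_v$ then gives the lemma.
\end{proof}

\section{$A$-packets of Soudry type}

In this section, $\phi = \rho \boxtimes S_2$, and we identify $A$ with $\{\pm\}$.

\subsection{Structure of $L^2_{\phi,\psi}(\Mp_4)$}

\begin{prop}
\label{p:soudry}
If $\phi$ is of Soudry type, then $m = m'$.
\end{prop}

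We start from one known member of the class.
The Eisenstein series attached to $I_{P_2}(\rho |\det|^s)$ has a pole at $s = \frac12$, coming from that of $L^S(2s, \rho, \Sym^2)$.
Its residues realize $J = \bigotimes_v J_v$ in the discrete spectrum \cite[Theorem 3.4]{gao}.
Thus $m(J) \ge 1$, and Proposition \ref{p:product} applies.

\subsection{Central signs}

The metaplectic cover splits uniquely over $\SL_2(F_v) \subset \GL_2(F_v)$.
Let $z_v$ be the lift of $-1$, which is central in $\Mp_4(F_v)$.
For irreducible $\pi_v$, define a sign by
\[
 s(\pi_v) = \pi_v(z_v) \cdot \omega_{\rho,v}(-1).
\]
Since $\SL_2(F)$ is perfect, $(z_v)$ is the element $-1 \in \Sp_4(F)$.
Hence
\begin{equation}
\label{eq:central}
 \prod_v s(\pi_v) = 1 \quad \text{whenever $m(\pi) \ne 0$.}
\end{equation}

For $\pi_v \in \Pi_v$, the sign $s(\pi_v)$ is the label of $\pi_v$.
Indeed, $s(J_v) = 1$ at every place, which covers case (b) of \S \ref{ss:packets} and the representations $\pi_+$.
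In case (a), $z_v$ and $-1 \in \O(V_v^\epsilon)$ act by the same operator in the Schr\"odinger model, so $s = \epsilon' \chi_{ab}(-1) = \epsilon_1 \epsilon_2$.
In case (c), consider the $L$-packet of $\rho_v \boxtimes S_2$.
By \cite[Theorem 1.4]{gs}, $z_v$ acts on the member indexed by $\pm$ through $\pm \epsilon(\frac12, \rho_v \boxtimes S_2) = \pm \omega_{\rho,v}(-1)$, so this member has $s = \pm 1$.
In case (d), $z_v$ lies in $\mathrm{SU}(2)$ and so acts trivially on the one-dimensional types $\pm \Lambda$, while $\omega_{\rho,v}(-1) = -1$.

It therefore suffices to prove the following two statements.

\begin{lem}
\label{l:sign}
If $\pi \in X_\phi$ and $\prod_v s(\pi_v) = 1$, then $m(\pi) = \prod_v n_v(\pi_v)$.
\end{lem}

\begin{lem}
\label{l:members}
For every $v$, $n_v$ is the characteristic function of $\Pi_v$.
\end{lem}

In case (a), Lemma \ref{l:members} follows from Lemma \ref{l:hps}.
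Indeed, $n_v$ and $\Pi_v$ depend only on local data, and by weak approximation $\phi_v$ is the localization of an HPS parameter over $F$.

\subsection{Proof of Lemma \ref{l:sign}}

As $m(J) \ge 1$, there are elements $\alpha_v$ in the support of $N_v(J_v)$, almost all trivial, with product $\epsilon_0$.
Replacing $N_v$ by $\alpha_v N_v$, we may assume that $\epsilon_0 = +$ and that $+$ occurs in every $N_v(J_v)$.

If $+$ occurs in $N_v(\pi_v)$, then replacing $J_v$ by $\pi_v$ in $J$ gives a representation in the discrete spectrum.
So $s(\pi_v) = 1$ by \eqref{eq:central}.
Next, given $v$, choose a finite place $w \ne v$ at which $\rho_w$ is a sum of two distinct quadratic characters.
Take $x \in \Pi_w$ with $s(x) = -1$.
Then $N_w(x) \ne 0$ by case (a), and by what we have just seen, the sign which occurs in it is $-$.
If $-$ occurs in $N_v(\pi_v)$, we may therefore replace $J_v, J_w$ by $\pi_v, x$, and \eqref{eq:central} gives $s(\pi_v) = -1$.
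Thus
\begin{equation}
\label{eq:support}
 \text{$N_v(\pi_v)$ is supported on $s(\pi_v)$,}
\end{equation}
and Lemma \ref{l:sign} follows from Proposition \ref{p:product}.

We record a by-product.
Any irreducible constituent of $\Sigma_v$ can be completed to a summand of $L^2_\disc(\SO_{13})$, by using $\vartheta(J_w)$ or $\vartheta(x)$ at $w$ and $\vartheta(J_u)$ at all $u \ne v, w$.
The automorphic character given by (L2) is trivial away from $v$ by (L1), and hence is trivial.
So every constituent of $\Sigma_v$ has the form $\vartheta(\pi_v)$ with $\pi_v$ unitary, and $\vartheta(J_v)$ is among them.

\section{Proof of Lemma \ref{l:members}}

We fix $v$ and go through the cases (b), (c), (d) of \S \ref{ss:packets}.
When $v$ is finite, $\phi'_v$ is trivial on the Deligne $\SL_2(\C)$.
For such a parameter each $\Sigma_\eta$ is irreducible, and the $\Sigma_\eta$ are the Aubert duals of the members of a single tempered $L$-packet; see \cite[\S 7.1]{arthur} and \cite{agikms}.

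\subsection{The reducible case}

In case (b), the representation $\Sigma_v$ is irreducible.
For finite $v$ this holds because $S_{\phi_v}$ is trivial.
For archimedean $v$, $\Sigma_v$ is induced from the character $(\chi \circ \det) \boxtimes 1$ of $\GL_2 \times \SO_9$, and it is irreducible by \cite[\S 6]{mr-c} and \cite[\S 5]{mr-u}.
Hence $\Sigma_v = \vartheta(J_v)$, as required.

\subsection{The nonarchimedean case}
\label{ss:padic}

In case (c), $\Delta_v$ is an isomorphism of groups of order $2$.
So $\Sigma_v = \vartheta(J_v) \oplus \vartheta(\pi)$ for some $\pi$, and $s(\pi) = -1$ by \eqref{eq:support}.
We must show that $\pi = \pi_-$.

Let $\tau$ be an irreducible representation of $\Mp_4(F_v)$ or $\SO_{13}(F_v)$, with $L$-parameter $\varphi_\tau$.
Let $\mu(t, \tau)$ be the Plancherel measure attached to the inducing data $\rho_v |\det|^t \boxtimes \tau$.
It has the following standard properties.
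\begin{itemize}
\item It depends only on the cuspidal support of $\tau$ \cite[Appendix B]{gi-fd}.
\item For $\tau$ on $\Mp_4$, the ratio $\mu(t, \vartheta(\tau)) / \mu(t, \tau)$ does not depend on $\tau$ \cite[Theorem 12.1]{gi-fd}.
\item Up to a factor without zeros or poles, it equals $\Gamma(t, \tau) \gamma(2t, \Sym^2 \rho_v) \gamma(-2t, \Sym^2 \rho_v)$, where
\[
 \Gamma(t, \tau) = \gamma(t, \rho_v \otimes \varphi_\tau) \, \gamma(-t, \rho_v \otimes \varphi_\tau).
\]
This is part of the local Langlands correspondence \cite{arthur,gs,ishimoto}.
\end{itemize}
Aubert duality preserves cuspidal supports, so $\vartheta(\pi)$ and $\vartheta(J_v)$ have the same Plancherel measure.
Hence $\Gamma(t, \pi)$ and $\Gamma(t, J_v)$ have the same zeros and poles.

The function $\Gamma(t, \tau)$ depends only on the self-dual representation $\lambda_\tau(w) = \varphi_\tau(w, \operatorname{diag}(|w|^{1/2}, |w|^{-1/2}))$ of the Weil group.
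A summand $\rho_v |\cdot|^x$ of $\lambda_\tau$ with $x \in \R$ contributes real zeros at $\pm x$ and real poles at $\pm(1 - x)$.
The other irreducible summands contribute no real zeros or poles.
So $\Gamma(t, \tau)$ has a real pole only if such an $x$ occurs, and the largest real pole is then $1 + \max x$.

For $J_v$ this pole is $\frac32$.
Thus $\lambda_\pi$ contains $\rho_v |\cdot|^{1/2} \oplus \rho_v |\cdot|^{-1/2}$, and equals it by dimension.
It follows that $\varphi_\pi$ is $\varphi_{\phi_v}$ or $\rho_v \boxtimes S_2$.
Of the three representations with these $L$-parameters, only $\pi_-$ has $s = -1$.

\subsection{The real case}
\label{ss:real}

In case (d), M{\oe}glin and Renard \cite{mr1,mr2} show that
\[
 \Sigma_v = A_{\q_0}(\lambda_0) \oplus A_{\q_1}(\lambda_1) \oplus A_{\q_2}(\lambda_2).
\]
Here $\q_i$ is a $\theta$-stable parabolic subalgebra for $\SO(7,6)$ with Levi subgroup $\U(i, 2-i) \times \SO(7 - 2i, 2 + 2i)$.
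The character $\lambda_i$ equals $\det^{\kappa - 5} \boxtimes 1$ on the identity component, in the normalization of \cite{kv}.
It is in the fair range because $\kappa > 0$.

In this range, $A_\q(\lambda)$ is irreducible or zero whenever the moment map of the cotangent bundle of the flag variety of $\q$ is birational with normal image \cite[\S 5]{vogan}.
Let us check these conditions.
Our $\q_i$ is the stabilizer of an isotropic plane $Y \subset \C^{13}$.
A generic element $X$ of its nilradical has Jordan type $(3,3,1^7)$, and $Y$ is the image of $X^2$.
So the moment map is birational.
By Kraft and Procesi \cite{kp}, the closure of an orthogonal nilpotent class is normal if it has no minimal degeneration of their type (e).
The only minimal degeneration of $(3,3,1^7)$ is $(3,2,2,1^6)$.
After cancelling the first row and column it becomes $(2) > (1,1)$ in $\mathfrak{sp}_2$, which is of type (a).
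Hence $\Sigma_v$ has length at most $3$.

We next identify the summands with $i = 2$ and $i = 0$.
The noncompact parts of their nilradicals are $Y \otimes \C^6$ with $Y \subset \C^7$, and $\C^7 \otimes Y$ with $Y \subset \C^6$.
By the Blattner formula \cite[Chapter V]{kv}, their restrictions to $\SO(7) \times \SO(6)$ are
\[
 \bigoplus_{j \ge k \ge 0} (\kappa + 1 + j, \kappa + 1 + k, 0) \boxtimes \mathbb{S}_{j,k}(\C^6)
 \quad \text{and} \quad
 \bigoplus_{j \ge k \ge 0} \mathbb{S}_{j,k}(\C^7) \boxtimes (\kappa + 2 + j, \kappa + 2 + k, 0),
\]
where $\mathbb{S}_{j,k}$ is the Schur functor.
In particular both are nonzero, so they equal $\vartheta(\pi_2)$ and $\vartheta(\pi_0)$ for some irreducible $\pi_2$ and $\pi_0$.

We now use Howe's theory of degrees in the Fock model \cite{howe,adams}.
An $\O(7) \times \O(6)$-type in that model is given by two Young diagrams with at most two rows each, and its degree is the total number of boxes.
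We normalize the $\widetilde{\U}(2)$-types so that the constants have weight $(\frac12, \frac12)$; the set $\{\pi_\Lambda, \pi_\Lambda^\vee\}$ does not depend on this choice.
The type $(m_1, m_2)$ then has degree $|m_1 - \frac12| + |m_2 - \frac12|$.
A type of minimal degree in $\vartheta(\pi_i)$ corresponds, in the joint harmonics, to a type of minimal degree in $\pi_i$.

In each of the two sums above, the term with $j = k = 0$ has minimal degree.
The corresponding types of $\pi_2$ and $\pi_0$ are
\[
 (\tfrac12, \tfrac12) + (\kappa + 1, \kappa + 1) = \Lambda, \qquad
 (\tfrac12, \tfrac12) - (\kappa + 2, \kappa + 2) = -\Lambda.
\]
Write $\mathfrak{sp}_4(\C) = \mathfrak{p}^- \oplus \mathfrak{gl}_2(\C) \oplus \mathfrak{p}^+$ as usual.
The type $\mathfrak{p}^- \otimes \Lambda = (\kappa + \frac32, \kappa - \frac12)$ has smaller degree than $\Lambda$, so it does not occur in $\pi_2$.
Thus $\pi_2$ is the irreducible module of lowest weight $\Lambda$, which is $\pi_\Lambda$.
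Likewise $\mathfrak{p}^+ \otimes (-\Lambda)$ has smaller degree than $-\Lambda$, so $\pi_0 = \pi_\Lambda^\vee$.

Therefore $\Sigma_v$ contains the three distinct representations $\vartheta(J_v)$, $\vartheta(\pi_\Lambda)$ and $\vartheta(\pi_\Lambda^\vee)$.
As its length is at most $3$, it is their sum.
This proves Lemma \ref{l:members}, and with it Proposition \ref{p:soudry} and Theorem \ref{t:main}.

\end{document}
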